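# A short proof of the Delzant theorem for $b$-symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Miranda, Pires and Scott proved that compact $b$-symplectic toric manifolds are classified by Delzant $b$-polytopes. We give a short proof from two standard facts of ordinary symplectic geometry: the local normal form at a torus orbit, and convexity. Near the singular hypersurface, replacing $dy/y$ by $dy$ turns the $b$-moment map into an ordinary moment map. An explicit rotation along the orbits then turns ordinary isomorphisms into $b$-symplectic ones.

## 1. Introduction

**Known results.** Delzant [D] classified compact symplectic toric manifolds by their moment polytopes. Guillemin, Miranda, Pires and Scott [GMPS, Theorem 35] extended this to $b$-symplectic forms, which have a logarithmic pole along a hypersurface $Z$.

Their proof first determines the geometry near $Z$. It uses the modular vector field and the mapping torus structure of $Z$ from [GMP], proves equivariant $b$-Moser and $b$-Darboux theorems, shows that the mapping torus is trivial, splits the action, and obtains a product normal form by a further Moser argument. The global part uses Delzant's theorem, symplectic cuts, and a theorem of Haefliger and Salem [HS].

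Gualtieri, Li, Pelayo and Ratiu [GLPR] generalized the classification to normal crossing divisors, by developing log affine manifolds and classifying principal log symplectic torus bundles over them. M. Li [Li] gave another construction of the manifolds, and refers to [GMPS] for uniqueness.

**What is new.** The theorem is that of [GMPS]. The contribution is a simpler proof, in which two computations replace the whole structure theory near $Z$.

1. In the chart that defines the smooth structure of its codomain, the $b$-moment map is an ordinary toric moment map, for an explicit symplectic form $\tilde\omega$ near $Z$ (Lemma 7).
2. An isomorphism of the forms $\tilde\omega$ becomes an isomorphism of the $b$-forms after one explicit rotation (Lemma 8).

We use no Poisson geometry, no Moser or Darboux theorem for $b$-forms, and no information about the symplectic leaves of $Z$. In particular, we do not assume that the leaves are compact. The only results quoted are the classical facts (F1) and (F2) in §4. Delzant's theorem is not assumed: it comes out as the case $Z=\emptyset$.

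**Borrowed ideas.** Smoothing $dy/y$ is the desingularization idea of [GMW], where a $b$-symplectic form becomes a global folded form. Our local form $\tilde\omega$ has the shape of the usual symplectic thickening of a cosymplectic manifold; see [MN]. Building toric manifolds by collapsing $P\times T$ is standard [Le, KL], as are explicit charts on them [DP]. Gluing by cutting off an invariant Hamiltonian follows [LT, GMPS]. The smoothness assertion in Lemma 4(b) is a special case of [HS]; see [W, KK] for other direct arguments.

## 2. The theorem

We recall the setting of [GMPS]. Let $T$ be an $n$-torus, with Lie algebra $\mathfrak t$ and lattice $\Lambda=\ker\exp$. For an action of $T$, let $X^\#$ be the vector field generated by $X\in\mathfrak t$.

Let $Z$ be a closed hypersurface in $M^{2n}$, with local defining function $y$. A *$b$-form* is a form on $M\setminus Z$ that near $Z$ equals $\sigma\wedge dy/y+\tau$, with $\sigma,\tau$ smooth. A $b$-form $\omega$ of degree two is *$b$-symplectic* if it is symplectic off $Z$ and $y\,\omega^n$ extends to a volume form near $Z$.

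**The codomain.** Let $G$ be a finite path or an even cycle. Give each edge $e$ a weight $w(e)\in\mathfrak t^*\setminus\{0\}$, so that the weights of adjacent edges are negative multiples of each other. Let $\mathfrak t_w\subset\mathfrak t$ be their common kernel.

The space $\mathcal R$ consists of a *sheet* $\mathcal R_v=\mathfrak t^*$ for each vertex $v$ and a *wall* $\mathcal R_e=\mathfrak t_w^*$ for each edge $e$. Let $\hat x$ be the tautological map from the sheets to $\mathfrak t^*$. For an edge $e$ with ends $v,v'$, choose $A\in\mathfrak t$ with $\langle w(e),A\rangle=1$, and identify $\mathfrak t_w^*$ with $A^\perp\subset\mathfrak t^*$. The smooth structure on $\mathcal R_v\cup\mathcal R_e\cup\mathcal R_{v'}$ is given by coordinates $(\eta,y)\in A^\perp\times\mathbb R$, in which the three parts are $y>0$, $y=0$, $y<0$, and
$$\hat x=\eta+w(e)\log|y|. \tag{1}$$
Choosing all the vectors $A$ on one line shows that $\mathcal R=\mathfrak t_w^*\times\Gamma$, where $\Gamma$ is a line or a circle. If $G$ has no edges, then $\mathcal R=\mathfrak t^*$.

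**The polytopes.** There are two types of *half-spaces* in $\mathcal R$.

- Type A, only when $G$ is a path: the closure of a component of the complement in $\mathcal R$ of a hyperplane $\langle\hat x,X\rangle=c$ in one sheet. Here $X\notin\mathfrak t_w$, since otherwise the hyperplane does not separate $\mathcal R$.
- Type B: a set $\langle\hat x,X\rangle\ge c$ with $0\ne X\in\mathfrak t_w$. By (1), this function extends smoothly across the walls.

If $G$ has no edges, half-spaces are the ordinary ones. A *$b$-polytope* is a nonempty compact intersection of finitely many half-spaces that meets every wall. For a path, it is *Delzant* if the edge directions at each of its vertices are given by a basis of the dual lattice $\Lambda^*$. For a cycle, it is a prism $\Delta\times\Gamma$, and it is *Delzant* if $\Delta\subset\mathfrak t_w^*$ is a Delzant polytope for the lattice $\Lambda\cap\mathfrak t_w$.

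**The manifolds.** A *$b$-symplectic toric manifold over $\mathcal R$* is a compact connected $b$-symplectic manifold $(M^{2n},Z,\omega)$ with an effective $T$-action preserving $\omega$ and a *moment map* $\mu:M\to\mathcal R$. This means that $\mu$ is smooth, invariant and transverse to the walls, that $Z$ is the preimage of the walls, and that $m=\hat x\circ\mu$ satisfies
$$\iota_{X^\#}\omega=d\langle m,X\rangle\qquad(X\in\mathfrak t). \tag{2}$$
As in [GMPS], $G$ is the adjacency graph of $(M,Z)$. That is, the sets $W_v=\mu^{-1}(\mathcal R_v)$ and $Z_e=\mu^{-1}(\mathcal R_e)$ are nonempty and connected. In §7 we check that every toric action has such a moment map.

An *isomorphism* is an equivariant diffeomorphism preserving the forms and the moment maps. We orient $M$ by $\omega^n$ over one fixed sheet, so isomorphisms preserve orientation.

> **Theorem** [GMPS]. The map $M\mapsto\mu(M)$ is a bijection from isomorphism classes of $b$-symplectic toric manifolds over $\mathcal R$ to Delzant $b$-polytopes in $\mathcal R$.

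## 3. Polytopes and models

Call a subset $P$ of $\mathcal R$, or of $\mathfrak t^*$, *unimodular* if near each $p\in P$ it is given by $k\ge0$ inequalities
$$x_j:=\langle\hat x,X_j\rangle-c_j\ge0,\qquad j=1,\dots,k, \tag{3}$$
where $X_1,\dots,X_k$ is part of a basis of $\Lambda$, the $X_j$ lie in $\mathfrak t_w$ if $p$ is on a wall, and all $x_j$ vanish at $p$. These inequalities are determined by $P$ and $p$, up to order.

The first lemma just unwinds the definition of a Delzant $b$-polytope.

**Lemma 1.** *A nonempty compact set $P\subset\mathcal R$ meeting every wall is a Delzant $b$-polytope if and only if it is unimodular and each $P_v=P\cap\mathcal R_v$ is convex.*

*Proof.* A polyhedron containing no line is unimodular exactly when the Delzant condition holds at its vertices, because every face contains a vertex. Likewise, a prism $\Delta\times\Gamma$ over a polytope is unimodular exactly when $\Delta$ is Delzant. The case without edges is thus standard, and we assume that $G$ has an edge.

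Let $P$ be a Delzant $b$-polytope. Each of its type A half-spaces meets every wall, hence contains every wall, hence has its boundary in an end sheet. So $P$ coincides with a prism $\Delta\times\Gamma$ outside the end sheets and near the walls, and each $P_v$ is convex. For a cycle we are done. For a path, $P_v$ is unimodular in an end sheet, since it contains no line. It coincides with the prism near the wall, so the prism is unimodular too.

Conversely, let $P$ be unimodular with each $P_v$ convex. By compactness, the boundary of $P_v$ lies in finitely many hyperplanes. So $P_v$ is a polyhedron, given by inequalities $\langle\hat x,X\rangle\ge c$.

Let $e$ be an edge at $v$. Since $P$ is closed and unimodular, a point $\eta\in\mathcal R_e$ lies in $P$ exactly when $\eta+t\,w(e)\in P_v$ for all $t\ll0$. Such points exist. Hence every normal $X$ satisfies $\langle w(e),X\rangle\le0$, and $P\cap\mathcal R_e$ is the set $\Delta$ cut out by the inequalities with $X\in\mathfrak t_w$. As $G$ is connected, $\Delta$ is independent of $v$ and $e$.

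If two edges meet at $v$, their weights point in opposite directions, so all the normals lie in $\mathfrak t_w$. If $v$ is an end, each inequality with $X\notin\mathfrak t_w$ defines a type A half-space containing $\mathcal R\setminus\mathcal R_v$. Thus $P$ is the intersection of $\Delta\times\Gamma$ with these half-spaces. It is Delzant by the first paragraph. ∎

**Lemma 2.** *Every unimodular set $P$ is the moment image of a $b$-symplectic $T$-manifold $M_P$. If $P$ is a Delzant $b$-polytope, then $M_P$ is a $b$-symplectic toric manifold over $\mathcal R$.*

*Proof.* Form $M_P$ from $P\times T$ by dividing the fibre over each $p$ by the subtorus generated by the vectors $X_1,\dots,X_k$ of (3). Let $\mu$ be the projection to $P$.

Extend these vectors to a basis $X_1,\dots,X_n$ of $\Lambda$, with dual angles $\theta_j:T\to\mathbb R/\mathbb Z$. Extend $x_1,\dots,x_k$ to coordinates $(x_1,\dots,x_k,s)$ near $p$. Over a neighbourhood of $p$, use the chart
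$$z_j=\sqrt{x_j/\pi}\;e^{-2\pi i\theta_j}\ \ (j\le k),\qquad s,\qquad\theta_{k+1},\dots,\theta_n. \tag{4}$$
Other choices at $p$ change $\theta_{k+1},\dots,\theta_n$ by an invertible integer matrix, multiply the $z_j$ by characters in these angles, and replace $s$ by a smooth function of $s$ and the $|z_j|^2$. At a nearby point $q$, each nonzero $z_j$ can be traded for $(x_j,\theta_j)$, which gives a chart of type (4) at $q$. So the charts are compatible.

Put $x_j=\langle\hat x,X_j\rangle$ for $j>k$. The form
$$\omega=\sum_{j=1}^n d\theta_j\wedge dx_j$$
is independent of the basis, is closed, and satisfies (2). Its first $k$ terms are the standard area forms of the $z_j$-planes, so it is symplectic off the walls. Near a wall, (1) shows that the other terms are $b$-forms and that $y\,dx_1\wedge\dots\wedge dx_n$ is a volume form on $\mathcal R$. Hence $y\,\omega^n$ is a volume form. There we may take $y$ among the coordinates $s$, so $\mu$ is transverse to the wall.

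The action is free over the interior of $P$. Preimages of compact subsets of $P$ are compact, and preimages of connected subsets are connected. This gives the last assertion. ∎

## 4. Rotations and gluing

A *symplectic toric manifold* is a connected, possibly noncompact, symplectic $2n$-manifold $N$ with an effective $T$-action and an invariant map $\mu=m:N\to\mathfrak t^*$ satisfying (2). Call it *proper* if $m$ is proper as a map into some convex open set $O\subset\mathfrak t^*$. We quote two classical facts.

**(F1) Local normal form** (Marle, Guillemin–Sternberg; see [D, §2] or [KL, Appendix B]). *For each orbit in $N$, with image $p$, there is a cone $C\subset\mathfrak t^*$ defined by inequalities (3) at $p$ such that an invariant neighbourhood of the orbit is isomorphic to an invariant neighbourhood of the fibre over $p$ in $M_C=\mathbb C^k\times\mathbb R^{n-k}\times(\mathbb R/\mathbb Z)^{n-k}$.*

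**(F2) Convexity** (Atiyah, Guillemin–Sternberg; in this form [LMTW, §4]). *If $N$ is proper, then $m(N)$ is convex and the fibres of $m$ are connected.*

Let $N$ be proper. By (F1) orbits are open in their fibres, so by (F2) the fibres are orbits. A proper map is closed, so every neighbourhood of a fibre contains the preimage of a ball about its image. Therefore:

$(*)$ *The map $m$ induces a homeomorphism $N/T\to m(N)$. The set $m(N)$ is convex and unimodular, and $N$ is isomorphic to $M_{m(N)}$ over a neighbourhood of each of its points.*

In particular, the part of $N$ over a convex open subset of $O$ is connected, and so is again proper.

If $M$ is a $b$-symplectic toric manifold, then $T$ acts effectively on every nonempty invariant open subset. Indeed, $T$ preserves a metric, and an isometry of a connected manifold that fixes an open set pointwise is the identity. Since $M$ is compact, each $W_v$ is thus a proper symplectic toric manifold.

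For a smooth invariant $\mathfrak t$-valued function $\xi$, define the *rotation*
$$\Phi_\xi(q)=\exp(\xi(q))\cdot q.$$
It is equivariant, preserves $\mu$, and has inverse $\Phi_{-\xi}$.

**Lemma 3.** *In both the symplectic and the $b$-symplectic case, $\Phi_\xi^*\omega=\omega+d\langle dm,\xi\rangle$.*

*Proof.* The maps $\Phi_{t\xi}$ form a flow. By (2), its generator contracts with $\omega$ to give $\lambda=\langle dm,\xi\rangle$. The flow preserves $m$ and $\xi$, hence $\lambda$. So $\frac d{dt}\Phi_{t\xi}^*\omega=d\lambda$. ∎

**Lemma 4.** *Let $N$ be a proper symplectic toric manifold.*

*(a) A closed $1$-form that annihilates every $X^\#$ equals $df$ for an invariant function $f$.*

*(b) Every automorphism $\psi$ of $N$ is a rotation $\Phi_\xi$ with $\langle dm,\xi\rangle=df$ for an invariant function $f$.*

*Proof.* (a) The form pulls back to zero on each orbit, so it has a primitive on an invariant tubular neighbourhood of that orbit. These primitives are invariant. They descend to functions on open subsets of $N/T$ that differ locally by constants. As $N/T\cong m(N)$ is convex, continuation gives a global primitive.

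(b) By $(*)$, $\psi$ preserves each orbit. So on the dense set of free orbits, $\psi(q)=h(q)\cdot q$ for a unique invariant $T$-valued function $h$. We claim that $h$ extends smoothly to $N$.

In a chart (4), the components of $h$ are given by the smooth functions $\theta_j\circ\psi-\theta_j$ for $j>k$, and by the unit complex numbers $(z_j\circ\psi)/z_j$ for $j\le k$. Write $z=z_j$ and $F=z_j\circ\psi$, treating the other coordinates as parameters. Differentiating $F(e^{it}z)=e^{it}F(z)$ gives $F=zF_z-\bar zF_{\bar z}$. Hence $\frac d{dt}\big(tF(tz)\big)=2tzF_z(tz)$, and
$$F(z)/z=\int_0^1 2t\,F_z(tz)\,dt$$
is smooth. This proves the claim.

Since $h$ descends to the convex set $m(N)$, it lifts to a smooth invariant $\xi:N\to\mathfrak t$, and $\psi=\Phi_\xi$. The form $\langle dm,\xi\rangle$ is closed by Lemma 3, and it annihilates every $X^\#$. Apply (a). ∎

Now let $M,M'$ have the same moment image $P$. They may be two $b$-symplectic toric manifolds over $\mathcal R$, or two proper symplectic toric manifolds over the same $O$, which we then regard as a single sheet. Say that they *agree near* $K\subset P$ if their parts over some open neighbourhood of $K$ are isomorphic.

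**Lemma 5.** *Suppose that $M,M'$ agree near each of two compact sets $K_1,K_2$, and that $K_1\cap K_2$ is a finite disjoint union of compact convex subsets of sheets. Then they agree near $K_1\cup K_2$.*

*Proof.* Let $\varphi_i$ be an isomorphism over an open set $U_i\supset K_i$. Choose a neighbourhood $V\subset U_1\cap U_2$ of $K_1\cap K_2$ that is a disjoint union of convex open subsets of sheets. By Lemma 4(b), over $V$ we have $\varphi_1^{-1}\varphi_2=\Phi_\xi$ with $\langle dm,\xi\rangle=df$.

Take $\chi\in C_c^\infty(V)$ equal to $1$ on an open set $V_0\supset K_1\cap K_2$. View its derivative as a map $\nabla\chi:V\to\mathfrak t$. Pull both back by $\mu$, and put $\xi'=\chi\xi+f\,\nabla\chi$, extended by zero. Then
$$\langle dm,\xi'\rangle=d(\chi f).$$
So $\Phi_{\xi'}$ is an automorphism of $M$ by Lemma 3, and $\varphi_1\Phi_{\xi'}=\varphi_2$ over $V_0$.

The disjoint compact sets $K_i\setminus V_0$ have disjoint open neighbourhoods $V_i\subset U_i$. Use $\varphi_1\Phi_{\xi'}$ over $V_0\cup V_1$ and $\varphi_2$ over $V_0\cup V_2$. ∎

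**Corollary 6.** *Two proper symplectic toric manifolds over $O$ with the same image agree near every compact convex subset $K$ of that image.*

*Proof.* Suppose that they do not agree near $K$. Cut $K$ by a hyperplane into two closed convex pieces. By Lemma 5 they fail to agree near one of the pieces. Repeated bisection gives nested sets of this kind that shrink to a point. But by $(*)$ they agree near that point, a contradiction. ∎

## 5. Removing the pole

Let $M$ be a $b$-symplectic toric manifold over $\mathcal R$. Fix an edge $e$, put $w=w(e)$, and take $A,\eta,y$ as in (1). Pull $\eta$ and $y$ back to $M$, so that near $Z_e$
$$m=\eta+w\log|y|,\qquad\langle\eta,A\rangle=0,\qquad\langle w,A\rangle=1.$$
The function $y$ is invariant and proper, and it vanishes transversely along $Z_e$. For small $\varepsilon$, its normalized gradient flow in an invariant metric identifies $U=\{|y|<\varepsilon\}$ equivariantly with $Z_e\times(-\varepsilon,\varepsilon)$.

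**Lemma 7.** *There is a closed invariant $1$-form $\alpha$ on $U$, with $\alpha(X^\#)=\langle w,X\rangle$ for all $X$, such that*
$$\tilde\omega=\omega+\alpha\wedge d(y-\log|y|),\qquad\tilde m=\eta+wy \tag{5}$$
*make $U$ a proper symplectic toric manifold.*

*Proof.* A form $\sigma\wedge dy/y$, with $\sigma$ smooth, extends smoothly across $Z_e$ exactly when $\sigma$ pulls back to zero on $Z_e$. So if we write $\omega=\sigma\wedge dy/y+\tau$, the pullback of $\sigma$ to $Z_e$ does not depend on the decomposition. It is invariant and closed, because $\omega$ is. Let $\alpha$ be its pullback under the projection $U\to Z_e$. Then
$$\omega=\alpha\wedge\frac{dy}y+\beta$$
with $\beta$ smooth and closed, and (2) reads
$$\alpha(X^\#)\frac{dy}y+\iota_{X^\#}\beta=\langle w,X\rangle\frac{dy}y+d\langle\eta,X\rangle.$$
Since $\alpha(X^\#)$ is independent of $y$, comparing poles gives
$$\alpha(X^\#)=\langle w,X\rangle,\qquad\iota_{X^\#}\beta=d\langle\eta,X\rangle.$$
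Thus $\tilde\omega=\alpha\wedge dy+\beta$ is smooth, closed and invariant, and it has moment map $\tilde m$.

Taking $X=A$ shows that $A^\#$ is nowhere zero and lies in the kernel of $\beta$. So $\beta^n=0$, and
$$\tilde\omega^n=n\,\alpha\wedge dy\wedge\beta^{n-1}=y\,\omega^n$$
is a volume form. Finally, $U$ is connected, and $\tilde m$ is just $\mu$ written in the chart $(\eta,y)$. It is therefore proper as a map into the slab $|\langle\cdot,A\rangle|<\varepsilon$. ∎

**Lemma 8.** *Two $b$-symplectic toric manifolds $M,M'$ over $\mathcal R$ with the same image $P$ agree near $P\cap\mathcal R_e$.*

*Proof.* Apply Lemma 7 to both, with the same $\varepsilon$. The manifolds $(U,\tilde\omega)$ and $(U',\tilde\omega')$ have the same image, and its slice $y=0$ is compact and convex. By Corollary 6, after shrinking $\varepsilon$, there is an isomorphism $\varphi:(U,\tilde\omega)\to(U',\tilde\omega')$. It preserves $\eta$ and $y$, hence $\mu$.

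The closed form $\varphi^*\alpha'-\alpha$ annihilates every $X^\#$. By Lemma 4(a) it equals $df$, with $f$ smooth and invariant on $U$. By (5),
$$\varphi^*\omega'=\tilde\omega-(\alpha+df)\wedge d(y-\log|y|)=\omega+d\Big((1-y)f\,\frac{dy}y\Big).$$
Since $dy/y=\langle dm,A\rangle$, Lemma 3 identifies the right side with $\Phi_\xi^*\omega$, where
$$\xi=(1-y)f\,A.$$
This $\xi$ is smooth across $Z_e$. So $\varphi\circ\Phi_{-\xi}$ is an isomorphism $(U,\omega)\to(U',\omega')$. ∎

## 6. Proof of the Theorem

**The image is a Delzant $b$-polytope.** The set $P=\mu(M)$ is compact and meets every wall. By $(*)$ for $W_v$, each $P_v$ is convex and unimodular.

Let $p\in P$ lie on a wall. By (F1) and $(*)$ for $(U,\tilde\omega)$, the set $P$ is given near $p$ by inequalities $\langle\eta+wy,X_j\rangle\ge c_j$, with equality at $p$. Here the $X_j$ are part of a basis of $\Lambda$, and the $X_j^\#$ vanish on the orbit over $p$. Evaluating $\alpha$ on that orbit gives
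$$\langle w,X_j\rangle=\alpha(X_j^\#)=0.$$
So these inequalities have the form (3), and $P$ is unimodular. Apply Lemma 1.

**Surjectivity** follows from Lemmas 1 and 2.

**Injectivity.** Let $M,M'$ have the same image $P$. Write $y_e$ for the coordinate $y$ at the wall $\mathcal R_e$. For small $\delta>0$, put
$$K_1=P\cap\bigcup_e\{|y_e|\le\delta\},\qquad K_2=P\setminus\bigcup_e\{|y_e|<\delta\}.$$
The manifolds agree near $K_1$ by Lemma 8. The set $K_2$ consists of one compact convex set in each sheet, so they agree near $K_2$ by Corollary 6 applied to $W_v$ and $W'_v$. The intersection $K_1\cap K_2$ is the disjoint union of the convex slices $P\cap\{y_e=\pm\delta\}$. By Lemma 5 they agree near $K_1\cup K_2=P$. That is, $M\cong M'$. ∎

## 7. Complement: every toric action has a moment map

In the Theorem, as in [GMPS], the moment map is part of the data. For completeness we also reprove [GMPS, Theorem 27], which says that this is no restriction.

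**Proposition 9.** *Let $T$ act effectively on a compact connected oriented $b$-symplectic manifold $(M^{2n},Z,\omega)$, preserving $\omega$. Suppose the action is Hamiltonian: there is an invariant $m:M\setminus Z\to\mathfrak t^*$ satisfying (2), and near each component $Z_e$ of $Z$ we have $m=w(e)\log|y|+(\text{smooth})$ for some $w(e)\in\mathfrak t^*$. Then the adjacency graph $G$ and the weights $w$ are as in §2, and $m=\hat x\circ\mu$ for a moment map $\mu:M\to\mathcal R$.*

*Proof.* The ratio of a volume form to $\omega^n$ is a global defining function for $Z$. So $G$ is bipartite, and the $Z_e$ have disjoint invariant collars $Z_e\times(-\varepsilon,\varepsilon)$, with second coordinate $y$.

Free orbits are dense off $Z$ by (F1), so the collar shows that $Z_e$ contains a free orbit. At a point of that orbit, consider the $b$-tangent space, which is dual to the space of $b$-covectors and on which $\omega$ is nondegenerate. The $X^\#$ span an $n$-dimensional isotropic subspace of it that does not contain $y\partial_y$. This subspace is maximal isotropic, so $\omega(X^\#,y\partial_y)=\langle w(e),X\rangle$ is nonzero for some $X$. Thus $w(e)\ne0$.

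It follows that $m$ is proper on each component $W$ of $M\setminus Z$, so $(*)$ applies to $W$. If $Z\neq\emptyset$, the closed convex set $m(W)$ is at finite Hausdorff distance from the union of the rays $\mathbb R_{\le0}\,w(e)$, taken over the edges at $W$. This finite union of rays is therefore its recession cone. Being convex, it lies in a line.

Suppose that two of these weights point in the same direction, and choose $X$ positive on both. For large $r$, the set $\{\langle m,X\rangle<-r\}\subset W$ lies in the union of the collars and meets two of them. But it is connected by $(*)$, a contradiction. So adjacent weights point in opposite directions. In particular, each vertex has at most two edges, and $G$ is a path or an even cycle.

Define $\mu$ on each $W$ by $m$, with values in the corresponding sheet. Near $Z_e$, its coordinates (1) are $m-\langle m,A\rangle w(e)$ and $\pm\exp\langle m,A\rangle$, with opposite signs on the two sides. The first extends smoothly, and the second is $y$ times a smooth nonvanishing function. So $\mu$ extends smoothly across $Z_e$ and is transverse to the wall. ∎
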